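\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\abs}[1]{|#1|}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\mad}{mad}

\title{Equitable coloring of sparse planar graphs without discharging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Sereni, Stephens and Yu showed that a planar graph of minimum degree at
least two has an equitable $m$-coloring for every $m\ge4$ when its girth is at
least $10$, and for every $m\ge3$ when its girth is at least $14$. We give a
short proof of both results that needs neither reducible configurations nor
discharging. It applies to all connected $3$-colorable graphs of minimum degree
at least two and average degree less than $5/2$ or $7/3$, respectively.
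\end{abstract}

\maketitle

\section{Introduction}

An \emph{equitable $m$-coloring} of a graph $G$ of order $n$ is a partition of
its vertices into $m$ independent sets, each of size $\floor{n/m}$ or
$\ceil{n/m}$. The existence of such a coloring is not monotone in $m$. One
therefore studies the \emph{equitable chromatic threshold} $\chi_{eq}^*(G)$, the
least value from which on every number of colors is possible.

The theorem of Hajnal and Szemer\'edi~\cite{HS} bounds this threshold by
$\Delta(G)+1$. For sparse graphs, one can hope for bounds that do not involve
$\Delta(G)$ at all. Stars show that some further hypothesis is needed, and a
natural one is $\delta(G)\ge2$. Under this hypothesis, Wu and Wang~\cite{WW}
obtained the bounds $4$ and $3$ for planar graphs of girth at least $14$ and
$26$, respectively. Luo, Sereni, Stephens and Yu lowered both girth
requirements (see also Sereni~\cite{Ser}).

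\begin{theorem}[Luo, Sereni, Stephens and Yu \cite{LSSY}]\label{thm:4}
Every planar graph $G$ of minimum degree at least $2$ and girth at least $10$
satisfies $\chi_{eq}^*(G)\le4$.
\end{theorem}

\begin{theorem}[Luo, Sereni, Stephens and Yu \cite{LSSY}]\label{thm:3}
Every planar graph $G$ of minimum degree at least $2$ and girth at least $14$
satisfies $\chi_{eq}^*(G)\le3$.
\end{theorem}

Their proofs examine a series of reducible configurations and end with
discharging. They remark that planarity can be replaced by a bound on the
maximum average degree, provided that the girth condition is kept. For exactly
three and exactly four colors, Kierstead, Kostochka and Xiang~\cite{KKX} removed
the girth condition and proved sharp list versions, by a longer argument that
also relies on reductions and discharging.

We derive Theorems~\ref{thm:4} and~\ref{thm:3} from the following statement,
which has a short direct proof.

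\begin{theorem}\label{thm:main}
Let $G$ be a connected $3$-colorable graph with $\delta(G)\ge2$.\\
(a) If the average degree of $G$ is less than $5/2$, then $\chi_{eq}^*(G)\le4$.\\
(b) If the average degree of $G$ is less than $7/3$, then $\chi_{eq}^*(G)\le3$.
\end{theorem}

The proof starts from a $3$-coloring in which one class is as light as possible.
Its classes are cut into pieces of the desired sizes, and what is left over is
balanced by Kempe exchanges in one bipartite subgraph. Cutting color classes
into pieces, with vertices of low degree in a piece that straddles two classes,
is an idea used by Chang~\cite{Chang} for forests. The main new ingredient is the
choice of the initial coloring in Lemma~\ref{lem:partition}.

Neither constant in Theorem~\ref{thm:main} can be increased, as shown by examples
from~\cite{KKX}. Four triangles and $j$ copies of $C_5$ glued at one vertex have
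no equitable $4$-coloring, and five copies of $C_5$ and $j$ copies of $C_7$ glued
at one vertex have no equitable $3$-coloring. The average degrees of these graphs
tend to $5/2$ and $7/3$ as $j$ grows. We do not recover the list coloring results
of~\cite{KKX}.

\section{Preliminaries}

Graphs are finite and simple, and color classes may be empty. A \emph{$2$-vertex}
has degree $2$, and a \emph{$3^+$-vertex} has degree at least $3$. We write
$e(A,B)$ for the number of edges between two disjoint sets $A$ and $B$, and
$\mad(G)$ for the largest average degree of a subgraph of $G$.

Let us first see why Theorem~\ref{thm:main} suffices.

\medskip
\noindent\textbf{Proof of Theorems~\ref{thm:4} and~\ref{thm:3} from
Theorem~\ref{thm:main}.}
By Euler's formula, $\mad(G)<2g/(g-2)$ when $G$ is planar of girth at least $g$.
This bound is $5/2$ for $g=10$ and $7/3$ for $g=14$. In particular, every subgraph
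has a vertex of degree at most $2$, so $G$ can be $3$-colored greedily. Hence
Theorem~\ref{thm:main} applies to each component. Equitable $m$-colorings of
two disjoint graphs combine into one of their union: sort the classes of one by
increasing size and those of the other by decreasing size, and merge
corresponding classes. \qed
\medskip

Only the bound on $\mad(G)$ was used here, so we also obtain the versions for
maximum average degree mentioned in~\cite{LSSY}, with no girth condition.

From now on, $G$ is a connected $3$-colorable graph with $\delta(G)\ge2$, with $n$
vertices and $n+r$ edges. The hypotheses of Theorem~\ref{thm:main}(a) and~(b)
read $4r<n$ and $6r<n$, respectively. The \emph{weight} of a set
$A\subseteq V(G)$ is
\[
w(A)=\sum_{v\in A}\bigl(d(v)-2\bigr).
\]
Thus $w(V(G))=2r$, and $A$ contains at most $w(A)$ vertices of degree at
least~$3$.

Fix a partition of $V(G)$ into independent sets $S$, $X$, $Y$ such that $w(S)$ is
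minimum and, subject to this, $\abs{S}$ is minimum. Put
\[
s=\abs{S},\qquad p=e(S,X)-s,\qquad q=e(S,Y)-s.
\]
We are free to interchange $X$ and $Y$, which also interchanges $p$ and $q$.

\begin{lemma}\label{lem:partition}
The following hold.\\
(a) Each vertex of $S$ has a neighbor in $X$ and a neighbor in $Y$; hence
$p,q\ge0$.\\
(b) $s\le r+1$.\\
(c) $w(X)+p+w(Y)+q=2r$.\\
(d) Both $\abs{X}-p$ and $\abs{Y}-q$ are at least $(n-r-s)/2$.
\end{lemma}

\begin{proof}
Let $v\in S$. If $X\cup Y\cup\{v\}$ induced a bipartite graph, then
$S\setminus\{v\}$ would be a better choice than $S$. So there is an odd cycle
$C_v$ that meets $S$ only in $v$. The path $C_v-v$ has one end in $X$ and the
other in $Y$, which gives~(a).

For each $v\in S$ in turn, delete an edge of $C_v$ incident with $v$. This edge
lies on no other cycle $C_u$, so every deletion takes place on an intact cycle,
and the graph stays connected. Therefore $n+r-s\ge n-1$, which is~(b).

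Since $p+q=w(S)$, we have~(c). As the three classes can be permuted, the choice
of $S$ also gives $w(Y)\ge w(S)\ge p$. Every edge either has an end in $Y$ or
joins $S$ to $X$, so
\[
n+r=2\abs{Y}+w(Y)+s+p\ge2\abs{Y}+s+2p=2n-s-2(\abs{X}-p).
\]
This is the first bound in~(d), and the second is symmetric.
\end{proof}

Our second lemma balances a bipartite graph.

\begin{lemma}\label{lem:exchange}
Let $H$ be a bipartite graph of order $h$ with parts $U$ and $W$. Let
$R\subseteq U$ be such that all vertices of $U\setminus R$ have degree at most $2$
in $H$, and suppose that $c=\sum_{v\in R}(d_H(v)-1)$ is non-negative. If
$\abs{W}-c\ge\floor{h/2}$, then $H$ has an equitable $2$-coloring.
\end{lemma}

\begin{proof}
We may assume that $\abs{W}>\ceil{h/2}$, for otherwise $U$ and $W$ already form
an equitable coloring. For the vertex set $K$ of a component of $H$, let
\[
\sigma(K)=\abs{K\cap W}-\abs{K\cap U}-\sum_{v\in K\cap R}\bigl(d_H(v)-1\bigr).
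\]
The component has at least $\abs{K\cap W}+\abs{K\cap U}-1$ edges, and at most
$2\abs{K\cap U}+\sum_{v\in K\cap R}(d_H(v)-2)$ edges. Hence
$\sigma(K)\le1-\abs{K\cap R}$. On the other hand,
\[
\sum_K\sigma(K)=2\abs{W}-h-c\ge\abs{W}-\ceil{h/2}.
\]
So at least $\abs{W}-\ceil{h/2}$ components have $\sigma(K)=1$. Each of them
avoids $R$, and thus has exactly one more vertex in $W$ than in $U$. Exchanging
the two colors on $\abs{W}-\ceil{h/2}$ of these components brings the size of
$W$ down to $\ceil{h/2}$.
\end{proof}

\section{Equitable 4-coloring}

This section contains the proof of Theorem~\ref{thm:main}(a). Assume that $4r<n$,
and let $m\ge4$. We may suppose that $m\le n$ and $\abs{X}\ge\abs{Y}$. By
Lemma~\ref{lem:partition}(b) and~(d),
\begin{equation}\label{eq:quarter}
\min\{\abs{X}-p,\ \abs{Y}-q\}\ge\frac{n-2r-1}{2}\ge\frac{n-1}{4}.
\end{equation}

List the vertices of $S$, then those of $X$, then those of $Y$; the order within
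$X$ and within $Y$ will be chosen later. Cut the list after the positions
$t_j=\ceil{jn/m}$ to obtain \emph{blocks} $B_1,\dots,B_m$. Each block has size
$\floor{n/m}$ or $\ceil{n/m}$, with $\abs{B_1}=\ceil{n/m}$ and
$\abs{B_m}=\floor{n/m}$.

\begin{claim}\label{claim:blocks}
Each of $X$ and $Y$ contains a block.
\end{claim}

\begin{proof}
By~\eqref{eq:quarter} we have $\abs{Y}\ge\floor{n/4}$, so $Y$ contains $B_m$. Let
$i\ge0$ be least such that $t_i\ge s$. If $i\ge1$, then
$(i-1)n/m\le s-1\le r<n/4$, so $i<m/4+1\le m-2$. Thus $i\le m-3$ and
$s\ge(i-1)n/m$, and these two inequalities also hold if $i=0$. Consequently,
\[
s+\abs{X}\ge\frac{n+s}{2}\ge\frac{(m+i-1)n}{2m}\ge\frac{(i+1)n}{m}.
\]
Hence $s+\abs{X}\ge t_{i+1}$, and $X$ contains $B_{i+1}$.
\end{proof}

It follows that at most two blocks meet more than one of $S$, $X$ and $Y$. We
write them as $S_1\cup X_1$ and $X_2\cup Y_2$, where $S_1\subseteq S$,
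$X_1,X_2\subseteq X$ and $Y_2\subseteq Y$. If one of these blocks does not exist,
then both of its parts are taken to be empty. The sets
$X_0=X\setminus(X_1\cup X_2)$ and $Y_0=Y\setminus Y_2$ are non-empty unions of
blocks. The sizes of all these sets do not depend on the order within $X$
and~$Y$.

Let $D$ be the set of vertices of $X$ that have a neighbor in $S_1$. Each vertex
of $S\setminus S_1$ accounts for at least one of the $s+p$ edges between $S$ and
$X$, so
\begin{equation}\label{eq:D}
\abs{D}\le\abs{S_1}+p.
\end{equation}

\begin{claim}\label{claim:room}
$\abs{X\setminus D}\ge\abs{X_1}$.
\end{claim}

\begin{proof}
Assume that $X_1\ne\emptyset$. Since $\abs{S_1}+\abs{X_1}\le\ceil{n/m}$, it is
enough by~\eqref{eq:D} to show that $\abs{X}-p\ge n/m$. If $m\ge5$, then this
follows from~\eqref{eq:quarter}, because $n\ge5$. If $m=4$, then
$s\le r+1\le\abs{B_1}$, and $s\neq\abs{B_1}$ because $X_1\ne\emptyset$. So
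$s<n/4$, and Lemma~\ref{lem:partition}(d) gives $\abs{X}-p>n/4$.
\end{proof}

We now choose the order. Fill $X_1$ with vertices of $X\setminus D$, taking those
of largest degree. List the rest of $X$ by non-increasing degree, and list $Y$ by
non-decreasing degree. Then every block, except possibly $X_2\cup Y_2$, is
independent.

\begin{claim}\label{claim:light}
At least one of $X_2$ and $Y_2$ contains no $3^+$-vertex.
\end{claim}

\begin{proof}
Suppose that both contain one. By the choice of the order, $X_0\cup Y_0$ then
consists of $3^+$-vertices.

We first check that $w(X_1)+p\ge\abs{X_1}$. This is clear if $X_1$ contains no
$2$-vertex. Otherwise, by the choice of $X_1$, all $3^+$-vertices of
$X_0\cup X_2$ lie in $D$. Then~\eqref{eq:D} yields
\[
\abs{S_1}+p\ge\abs{X_0}+1\ge\ceil{n/m}\ge\abs{S_1}+\abs{X_1},
\]
so $p\ge\abs{X_1}$.

As $\abs{X_2\cup Y_2}<n/4+1$, Lemma~\ref{lem:partition}(b) and~(c) now give
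\[
2r\ge\abs{X_1}+\abs{X_0}+\abs{Y_0}+2=n-s-\abs{X_2\cup Y_2}+2>\frac{3n}{4}-r,
\]
contrary to $4r<n$.
\end{proof}

If $X_2\cup Y_2$ is empty, then the blocks form an equitable $m$-coloring.
Otherwise, suppose first that $X_2$ consists of $2$-vertices, and take a block
$B\subseteq Y_0$. The subgraph induced by the two blocks $X_2\cup Y_2$ and $B$ has
order at most $2\abs{B}+1$. Hence Lemma~\ref{lem:exchange} applies to it, with
$U=X_2$, $W=Y_2\cup B$ and $R=\emptyset$. The two resulting color classes have
the same sizes as the two blocks, and with the other $m-2$ blocks they form an
equitable $m$-coloring of $G$. If instead $Y_2$ consists of $2$-vertices, then we
do the same with a block $B\subseteq X_0$, with $U=Y_2$ and $W=X_2\cup B$. \qed

\section{Equitable 3-coloring}

It remains to prove Theorem~\ref{thm:main}(b). Assume that $6r<n$. In view of
part~(a), we need only find an equitable $3$-coloring. By
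Lemma~\ref{lem:partition}(b) and~(d),
\begin{equation}\label{eq:third}
\min\{\abs{X}-p,\ \abs{Y}-q\}\ge\frac{n-2r-1}{2}\ge\frac{n-1}{3}.
\end{equation}

By Lemma~\ref{lem:partition}(c), we may name $X$ and $Y$ so that $w(X)+p\le r$.
The number of vertices of $X$ that have degree at least $3$ or have a neighbor in
$S$ is then at most
\[
w(X)+s+p\le2r+1\le\ceil{n/3}.
\]
Choose a set $Z\subseteq X$ of size $\min\{\abs{X},\ceil{n/3}\}$ that contains
all of them. By~\eqref{eq:third} we have $\abs{Z}\ge(n-1)/3$, so $\abs{Z}$ is
$\floor{n/3}$ or $\ceil{n/3}$.

The graph $H=G-Z$ is bipartite, with parts $U=S\cup(X\setminus Z)$ and $W=Y$. The
vertices of $U\setminus S$ have degree $2$, and $\sum_{v\in S}(d_H(v)-1)=q$. The
order $h$ of $H$ is at most $(2n+1)/3$, so~\eqref{eq:third} gives
$\abs{Y}-q\ge(h-1)/2$, that is, $\abs{Y}-q\ge\floor{h/2}$.
Lemma~\ref{lem:exchange} with $R=S$ provides an equitable $2$-coloring of $H$.
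Adding $Z$ as a third class, we obtain an equitable $3$-coloring of $G$. \qed

\end{document}
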